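\documentclass[10pt]{article}
\usepackage[left=1.3in,right=1.3in,top=1in,bottom=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Real}{\mathbb{R}}

\title{Counting orthant intersections without a recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  The analysis of joint-sparse recovery by van den Berg and
  Friedlander uses the fact that the span of $d$ vectors in $\Real^n$
  meets at most $2\sum_{i<d}\binom{n-1}{i}$ open orthants, and that
  this bound is attained. We give a short proof of both statements at
  once. First, we show that for a matrix in general position the
  number of attainable sign patterns does not change when, in every
  coordinate but one, the alternatives ``positive or negative'' are
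  replaced by ``zero or unrestricted''. The resulting patterns can be
  counted by inspection. Second, we use the same argument to determine
  exactly which matrices attain the bound.
\end{abstract}

\section{Introduction}

In joint-sparse recovery one observes $B=AX_0$ and seeks the matrix
$X_0$, of which only a few rows are nonzero. The ReMBo algorithm of
Mishali and Eldar~\cite{ME} draws a weight vector $w$ and tries to
recover the sparse vector $X_0w$ from $Bw$. When this is done by
$\ell_1$ minimization, success is decided by the support and signs of
$X_0w$. It therefore matters how many sign patterns can be reached by
varying $w$.

For a real $n\times d$ matrix $V$, let $N(V)$ be the number of open
orthants that meet the range of $V$, and let $C(n,d)$ be the maximum
of $N(V)$ over all such matrices. Van den Berg and
Friedlander~\cite[Theorem~5.1]{BF} base their analysis of ReMBo on the
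formula
\begin{equation}\label{Eq:Formula}
  C(n,d)=2\sum_{i=0}^{d-1}\binom{n-1}{i}.
\end{equation}
They derive the upper bound from a recurrence, and argue separately,
through orthogonal complements, that it is attained. As a count of the
regions cut out by hyperplanes, the formula goes back to
Schl\"afli~\cite{Schlafli}.

In this paper we give a simpler proof of this result, which we take as
the main theorem of~\cite{BF}.\footnote{The other headline result,
  \cite[Theorem~3.2]{BF}, says that uniform recovery on a support by a
  sum of row norms implies uniform recovery on that support by
  columnwise $\ell_1$ minimization. It already has an immediate proof.
  The row norms of $xe_1^T$ sum to $\|e_1\|\,\|x\|_1$. Hence, if
  $x\ne x_0$, $Ax=Ax_0$, and $\|x\|_1\le\|x_0\|_1$, then $xe_1^T$
  prevents the unique recovery of $x_0e_1^T$. This is the rank-one
  argument that Eldar and Rauhut~\cite[Proposition~4.1]{ER} give for
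  the Euclidean norm.}
We keep one matrix fixed and change the patterns that are counted, one
coordinate at a time, using a property of open intervals. The count
stays the same throughout, and in the end each part
of~\eqref{Eq:Formula} can be read off: the factor $2$ chooses the sign
of the first entry, and the binomial coefficient chooses $i$ zeros
among the others.

Section~\ref{Sec:Existing} reviews earlier proofs and the ideas we
borrow; no result quoted there is needed later.
Section~\ref{Sec:Count} contains the proof. In
Section~\ref{Sec:Equality} we characterize the matrices with
$N(V)=C(n,d)$.

\paragraph{Notation.}
Throughout, $n,d\ge1$, and the rows of $V$ are $v_1^T,\ldots,v_n^T$.
We say that $V$ is in \emph{general position} if any $d$ or fewer of
its rows are linearly independent. A \emph{pattern} is a word $p$ of
length $n$ in the letters $+,-,0,*$. A vector in $\Real^n$
\emph{matches} $p$ if it is positive, negative, or zero wherever $p$
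has $+$, $-$, or $0$, respectively; the wildcard $*$ imposes no
condition. We set $[p]=1$ if $Vw$ matches $p$ for some $w\in\Real^d$,
and $[p]=0$ otherwise.

\section{Existing results for orthant counting}\label{Sec:Existing}

The orthants met by the range of $V$ correspond to the regions into
which the hyperplanes $v_j^Tw=0$ divide $\Real^d$. Most earlier work is
phrased in these terms.

\subsection{The classical recurrence}

The simplest proof known to us, and the one closest to ours, is that
of Schl\"afli~\cite{Schlafli}, Wendel~\cite{Wendel}, and
Cover~\cite{Cover}; Naiman and Scheinerman~\cite{NS} give an account
for orthants. After reducing to general position, one observes that
the last hyperplane splits precisely those regions of the others that
it meets. These regions are identified with the regions of an induced
arrangement in dimension $d-1$, which is checked to be in general
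position again. This gives a recurrence in $n$ and $d$. One then finds
its boundary values and verifies that~\eqref{Eq:Formula} solves it.

\subsection{Other approaches}

Formula~\eqref{Eq:Formula} is a special case of the region counts of
Winder~\cite{Winder} and Zaslavsky~\cite{Zaslavsky} for arbitrary
arrangements. Regions can also be counted through their lowest
vertices~\cite[Section~6.1]{Matousek}, or through their nearest points
to a generic point~\cite{LP,Kabluchko}. G\"artner and Welzl~\cite{GW}
and Moran~\cite{Moran} relate such counts to shattered sets, and Moran
and Rashtchian~\cite{MR} treat these by the polynomial method.
Recently, Kabluchko and Tarasov~\cite{KT} proved the formula for
general position by deforming the matrix and showing that the count is
the same on both sides of each degeneracy.

\subsection{Ideas used in this paper}

Identity~\eqref{Eq:Swap} below is the classical splitting observation,
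applied to patterns that may contain zeros and wildcards. Converting
one coordinate at a time is also a familiar device. Blass and
Sagan~\cite{BS} use it to turn acyclic orientations of a graph into
sets of edges, which is a close graphical analogue of our argument.
It also appears in McDiarmid's comparison of percolation
models~\cite{McDiarmid}, and in the shifting proof of the
Sauer--Shelah lemma~\cite{Alon}. Our contribution is only the way in
which these two ideas are combined to prove~\eqref{Eq:Formula}.

\section{Counting using wildcards}\label{Sec:Count}

\begin{theorem}\label{Thm:Main}
  Formula~\eqref{Eq:Formula} holds for all $n,d\ge1$, and every $V$ in
  general position attains the maximum. In particular, $C(n,1)=2$,
  $C(n,d)=2^n$ for $d\ge n$, and $C(n,d)=C(n-1,d-1)+C(n-1,d)$ for
  $n,d\ge2$.
\end{theorem}

\begin{proof}
  A sufficiently small change in $V$ loses none of the finitely many
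  open orthants that its range meets. By moving each row in turn off
  the subspaces spanned by fewer than $d$ earlier rows, we may
  therefore assume that $V$ is in general position. For
  $k=1,\ldots,n$, define
  \[
    N_k=\sum_{p\,\in\,\{+,-\}^k\times\{0,*\}^{n-k}}[p],
    \qquad\hbox{so that}\qquad N_n=N(V).
  \]

  A pattern that starts with a sign and has $d$ or more zeros cannot
  be matched, because the zeros force $w=0$. A pattern in
  $\{+,-\}\times\{0,*\}^{n-1}$ with fewer than $d$ zeros can be
  matched, because any $d$ or fewer entries of $Vw$ can be prescribed
  freely. Hence $N_1=2\sum_{i=0}^{d-1}\binom{n-1}{i}$.

  It remains to show that $N_k=N_{k-1}$ for $2\le k\le n$. Fix
  $\alpha\in\{+,-\}^{k-1}$ and $\beta\in\{0,*\}^{n-k}$, and let
  \[
    J=\{v_k^Tw \mid Vw \hbox{ matches } \alpha{*}\beta\}.
  \]
  If $J$ is not empty, then it is an open interval. Indeed, the
  vectors $w$ in question form an open convex subset of the subspace
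  defined by the zeros of $\beta$; there are fewer than $d$ such
  zeros, so $v_k^Tw$ is a nonzero linear function on that subspace.
  Now, a nonempty open interval contains numbers of both signs if it
  contains $0$, and of exactly one sign if it does not. Thus
  \begin{equation}\label{Eq:Swap}
    [\alpha{+}\beta]+[\alpha{-}\beta]=[\alpha{*}\beta]+[\alpha0\beta],
  \end{equation}
  where all terms vanish if $J$ is empty. Summing over $\alpha$ and
  $\beta$ gives $N_k=N_{k-1}$, which proves~\eqref{Eq:Formula}. The
  remaining statements follow from~\eqref{Eq:Formula} by the binomial
  theorem and Pascal's rule.
\end{proof}

\begin{corollary}
  With $C(n,0)=0$, we have $C(n,d)+C(n,n-d)=2^n$ for $0\le d\le n$.
  In particular, $C(2d,d)=2^{2d-1}$ for $d\ge1$.
\end{corollary}

\begin{proof}
  Each of the $2^n$ patterns in $\{+,-\}\times\{0,*\}^{n-1}$ has
  either fewer than $d$ zeros or fewer than $n-d$ wildcards, but not
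  both.
\end{proof}

\paragraph{Example.}
Let $Vw=(w_1,\,w_2,\,w_1+w_2)^T$. The matched patterns that start with
$+$ are
\[
  \begin{array}{lccc}
    k=3:\quad & ({+},{+},{+}) & ({+},{-},{+}) & ({+},{-},{-})\\
    k=2:      & ({+},{+},{*}) & ({+},{-},{*}) & ({+},{-},0)\\
    k=1:      & ({+},{*},{*}) & ({+},0,{*})   & ({+},{*},0).
  \end{array}
\]
The zeros in the last line run through the subsets of $\{2,3\}$ with
fewer than two elements. Including the negated patterns gives
$C(3,2)=6$.

\section{Matrices that attain the maximum}\label{Sec:Equality}

Theorem~\ref{Thm:Main} shows that general position is sufficient for
$N(V)=C(n,d)$. A small change in the proof shows that it is also
necessary.

\begin{theorem}\label{Thm:Equality}
  An $n\times d$ matrix $V$ satisfies $N(V)=C(n,d)$ if and only if it
  is in general position.
\end{theorem}

\begin{proof}
  Suppose that some set of at most $d$ rows is dependent, and reorder
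  the rows so that this set includes the first. Redefine $[p]$ to be
  $0$ whenever the rows at the zeros of $p$ are dependent, and define
  $N_k$ accordingly. We still have $N_n=N(V)$.

  Fix $k$, $\alpha$, and $\beta$ as before. If $v_k$ together with the
  rows at the zeros of $\beta$ is independent, then no term
  of~\eqref{Eq:Swap} has changed, $J$ is again empty or an open
  interval, and~\eqref{Eq:Swap} holds. Otherwise, the rows at the
  zeros of $\beta$ are dependent or have $v_k$ in their span, and in
  both cases the left-hand side of~\eqref{Eq:Swap} vanishes. It
  follows that $N_k\le N_{k-1}$, and so $N(V)\le N_1$.

  Finally, $N_1$ is twice the number of sets
  $\mathcal{I}\subseteq\{2,\ldots,n\}$ for which the rows indexed by
  $\{1\}\cup\mathcal{I}$ are independent. Every such set has fewer
  than $d$ elements, and by assumption at least one set with fewer
  than $d$ elements is missing. Hence $N_1<C(n,d)$.
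\end{proof}

\paragraph{A counterexample.}
Theorem~\ref{Thm:Equality} corrects~\cite[Corollary~5.3]{BF},
according to which the maximum is attained whenever the range of $V$
contains no coordinate vector. The range of
$Vw=(w_1,w_1,w_2,w_2)^T$ contains no coordinate vector, but it meets
only four orthants, whereas $C(4,2)=8$.

\paragraph{Consequence for ReMBo.}
Let $\bar X$ be the $s\times r$ matrix formed by the nonzero rows of
$X_0$. The vectors $\bar Xw$ reach at most $C(s,r)$ sign patterns
without zeros, and reach that many exactly when $\bar X$ is in general
position. In that case all $2^s$ patterns are available as soon as
$r=s$, so that further measurement vectors add no new ones.

\section{Conclusions}

Our proof of~\eqref{Eq:Formula} shares two steps with the classical
one: the reduction to general position and the splitting observation.
It does without the induced arrangement, the check that this
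arrangement inherits general position, the boundary cases, and the
solution of a two-parameter recurrence. These are replaced by the
equalities $N_n=\cdots=N_1$ for a single matrix, in which the last
number is a count of subsets. Because the argument is exact, it also
needs no separate lower bound of the kind given in~\cite{BF}.

\end{document}
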